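\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lift}[1]{\widetilde{#1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\TransT}{\mathscr{T}}
\newcommand{\TransU}{\mathscr{U}}

\begin{document}

\title[The Cross-section Problem]{The Cross-section Problem for Rational Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every rational equivalence relation on words has a regular
cross-section, which can be computed from a transducer for the relation.
This settles a problem posed by Johnson in 1985. It follows that equality of
rational equivalence relations is decidable, that the semigroups with rational
word problem are exactly the rational semigroups of Sakarovitch, and that
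every quasi-automatic structure contains one with unique representatives.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

To compute with objects represented by words, such as the elements of a
finitely generated group or semigroup, one usually wants a set of
\textit{normal forms}, containing exactly one word for each object. Such a
set is a \textit{cross-section} of the relation of representing the same
object, and it is most useful when it is a regular language. Eilenberg's
cross-section theorem \cite[Chapter~IX]{Eilenberg74} provides a regular
cross-section when the relation is the kernel of a morphism of free monoids
or, more generally, of a rational function. Another familiar case is that of
a relation recognised by an automaton which reads two words at the same
speed; this is why automatic groups have automatic structures with unique
representatives \cite[Theorem~2.5.1]{Epstein92}.

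In both cases the relation is \textit{rational}, that is, accepted by a
non-deterministic finite automaton which reads two words at independent
speeds. Johnson \cite{Johnson85,Johnson86} asked whether \textit{every}
rational equivalence relation has a regular cross-section. In
\cite{Johnson85} he gave a positive answer for deterministic rational
relations, for relations over a one-letter alphabet, and for relations with
what he called bounded separability. He also reduced the problem to the case
of finite classes, and showed that the two obvious candidates fail: neither
the shortest words nor the lexicographically minimal words of the classes need
form a regular language. As far as we know, the general case has been open
ever since. It was raised again by Neunh\"offer, Pfeiffer and Ru\v{s}kuc
\cite{NPR}, in connection with the question of whether every semigroup with
rational word problem is \textit{rational} in the sense of Sakarovitch
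\cite{Sakarovitch87}.

The purpose of this paper is to answer Johnson's question positively, with no
restriction on the relation. Our approach has parallels in Kambites' work on the
\textit{loop problem} of a \textit{Rees matrix semigroup}
\cite{KambitesRees}, which uses two devices resembling ours. One is to study an
unfinished path in an automaton by closing it up with a word from a fixed
finite set \cite[Proposition~3.1]{KambitesRees}. The other is to pass between
a semigroup and a Rees matrix semigroup over it by means of a transducer which
keeps the finite coordinates in its states \cite[Theorem~4.1]{KambitesRees}.
We lift words to a Rees matrix semigroup over the free monoid, whose
coordinates record the states from which a suffix can be read. We then close
up paths without changing these coordinates, and compare the lengths of
shortest equivalent words. This shows that, once some redundant words have
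been discarded, the two reading heads stay a bounded distance apart for as
long as the \textit{lifted} words agree. A finite automaton can therefore
select the word with the least lift from each class.

This bound on the distance between the heads is the new ingredient, and the
remaining steps have well-known precedents. The removal of redundant words is
a form of Johnson's reduction to finite classes. Decorating a word with the
states of an automaton which reads from the right goes back at least to Elgot
and Mezei \cite{Elgot65}. Lexicographic selection was used in
\cite{Johnson85,Sakarovitch83}, and the storage of a bounded lag in the states
of a transducer is standard \cite{Frougny93}. Short completions of paths also
underlie the fellow traveller property of automatic groups
\cite[Lemma~2.3.2]{Epstein92}.

The rest of the paper falls into five sections. Section~\ref{sec_prelim}
fixes terminology and lists the standard facts which we use. In
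Section~\ref{sec_closing} we obtain some estimates for paths in a transducer
which accepts an equivalence relation. Section~\ref{sec_torees} lifts the
transducer to a Rees matrix semigroup, and Section~\ref{sec_tocross} uses the
lifted transducer to prove the main theorem. Section~\ref{sec_semigroups}
concludes with applications to semigroups.

\section{Preliminaries}\label{sec_prelim}

In this section we collect what we need about transducers and the Rees matrix
construction. Full accounts can be found in \cite{Berstel79,Eilenberg74} and
\cite{Howie95} respectively. Alphabets are finite, $\epsilon$ is the empty
word, and $|w|$ is the length of a word $w$. Maps are written on the right of
words, and are composed from left to right.

A \textit{transducer} over an alphabet $X$ is a finite directed graph with
edges labelled by elements of $X^* \times X^*$, together with sets of
\textit{initial} and \textit{terminal} vertices. Its vertices are called
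\textit{states}. The label $(u,v)$ of a path is the product of the labels of
its edges; we call $u$ the \textit{input} and $v$ the \textit{output} of the
path. A path is \textit{successful} if it runs from an initial state to a
terminal state. The labels of the successful paths form the relation
\textit{accepted} by the transducer, and relations which arise in this way are
called \textit{rational}. A \textit{rational function} is a partial function
whose graph is rational. A transducer is \textit{unambiguous} if distinct
successful paths have distinct labels.

We call a transducer \textit{standard} if every edge label is
$(\epsilon,\epsilon)$, $(x,\epsilon)$ or $(\epsilon,x)$ for some $x \in X$.
Any transducer can be made standard by subdividing edges, and this preserves
unambiguity. In a standard transducer, a path with input $ws$ splits into a
path with input $w$ followed by a path with input $s$.

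For relations $\rho$ and $\tau$, we write $\rho \circ \tau$ for their
composition, $\rho^{-1}$ for the inverse of $\rho$, and $\rho \cdot \tau$ for
their product as subsets of the monoid $X^* \times X^*$. The following facts
are classical \cite[Chapters~III and~IV]{Berstel79}.
\begin{itemize}
\item[(R1)] Rational relations are effectively closed under finite union,
product, inverse, composition, and intersection with $K \times K'$ for regular
languages $K$ and $K'$. The domain of a rational relation is effectively
regular.
\item[(R2)] Every rational function is accepted by an unambiguous transducer.
It is decidable whether a given transducer accepts a partial function.
\item[(R3)] The image of a context-free language under a rational relation is
context-free.
\end{itemize}
Only (R1) is needed for the main theorem.

By a \textit{rational equivalence relation} we mean a rational relation
$\rho \subseteq X^* \times X^*$ which is symmetric and transitive. It is an
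equivalence relation on its domain $D$, which may be $X^*$ or a smaller
regular language. A \textit{cross-section} of $\rho$ is a subset of $D$ which
contains exactly one word from each class.

Finally, let $S$ be a semigroup, let $I$ and $J$ be sets, and let $P$ be a
$J \times I$ matrix over $S \cup \lbrace 0 \rbrace$, where $0 \notin S$. The
\textit{Rees matrix semigroup} $M^0(S;I,J;P)$ consists of a zero element and
the triples in $I \times S \times J$. The product $(i,s,j)(i',s',j')$ is
$(i, sP_{ji'}s', j')$ when $P_{ji'} \neq 0$, and is zero otherwise.

\section{Loops and Closing Paths}\label{sec_closing}

In this section we introduce a measure of progress along a word, and show that
the two heads of a transducer for an equivalence relation always make roughly
equal progress.

Fix a standard transducer $\TransT$ over $X$ which accepts a rational
equivalence relation $\rho$ with domain $D$. Let $Q$ be its set of states and
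let $N = |Q| \geq 1$. We write $u \sim v$ for $(u,v) \in \rho$, and for
$u \in D$ we define
$$\norm{u} \ = \ \min \lbrace \, |v| \mid u \sim v \, \rbrace.$$
Thus $\norm{u}$ is the least length of the output of a successful path with
input $u$. Since $\rho$ is an equivalence relation, $u \sim v$ implies
$\norm{u} = \norm{v}$.

We begin by discarding words which contain unnecessary loops. Call $u \in D$
\textit{redundant} if some successful path with input $u$ has a segment which
begins and ends at the same state, and has non-empty input but empty output.
Let $L$ be the set of words in $D$ which are not redundant. The next result is
a version of Johnson's reduction \cite{Johnson85}; we give the proof because
we need the estimate in part (ii).

\begin{proposition}\label{prop_thin}
The language $L$ has the following properties.
\begin{itemize}
\item[(i)] It is regular, and can be computed from $\TransT$.
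\item[(ii)] If $(d,y)$ labels a segment of a successful path whose input lies
in $L$, then $|d| \leq N(|y|+1)$.
\item[(iii)] Every $u \in L$ satisfies $|u| \leq N(\norm{u}+1)$, and $L$ meets
every class of $\rho$ in a finite, non-empty set.
\end{itemize}
\end{proposition}
\begin{proof}
For $q \in Q$, let $A_q$ be the set of inputs of paths from an initial state
to $q$, and $A'_q$ the set of inputs of paths from $q$ to a terminal state.
Let $Z_q$ be the set of non-empty words $z$ such that $(z,\epsilon)$ labels a
path from $q$ to $q$. Automata for these languages can be read off from
$\TransT$, and
$$L \ = \ D \setminus \bigcup_{q \in Q} A_q Z_q A'_q.$$
This proves (i).

For (ii), deleting the $|y|$ edges with non-empty output cuts the segment into
$|y|+1$ pieces, each with empty output. Suppose one piece had $N$ or more
edges with non-empty input. Among its starting state and the targets of these
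edges, some state would occur twice, and the input of the successful path
would be redundant. So each piece has input of length less than $N$, and (ii)
follows.

Applying (ii) to a successful path with input $u$ and output of length
$\norm{u}$ gives the inequality in (iii). Since $\norm{u}$ depends only on the
class of $u$, each class contains only finitely many words of $L$. Finally,
suppose $u$ is redundant, as witnessed by a path labelled $(u,v)$. Removing
the offending loop leaves a successful path labelled $(u',v)$ with
$|u'| < |u|$, and then $u' \sim v \sim u$. Hence the shortest words of each
class lie in $L$.
\end{proof}

For a word $w$ and a set of states $j \subseteq Q$, let $w \cdot j$ be the set
of states from which there is a path with input $w$ to a state in $j$. The
\textit{type} $[s]$ of a word $s \in X^*$ is the set of states from which
there is a path with input $s$ to a terminal state. By splitting and
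concatenating paths, we see that
\begin{equation}\label{eq_type}
[ws] \ = \ w \cdot [s] \qquad \text{for all } w, s \in X^*.
\end{equation}
Let $I$ be the set of all types. It has at most $2^N$ elements, and can be
computed by closing $\lbrace [\epsilon] \rbrace$ under the maps
$j \mapsto x \cdot j$ for $x \in X$.

For $w \in X^*$ and $j \in I$, we define the \textit{height} $h(w,j)$ to be
the least length of the output of a path with input $w$ from an initial state
to a state in $j$. If $ws \in D$ then such a path exists for $j = [s]$, and we
use heights only in this situation. Types and heights are always calculated
by treating the word concerned as an \textit{input}, even when that word has
arisen as the output of some path.

\begin{proposition}\label{prop_height}
If $wt \in D$ then
$$h(w,[t]) \ \leq \ \norm{wt} \ \leq \ h(w,[t]) + N(|t|+1).$$
\end{proposition}
\begin{proof}
Take a successful path with input $wt$ and output of length $\norm{wt}$, and
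split it into paths with inputs $w$ and $t$. The first of these ends in $[t]$,
which gives the left-hand inequality.

For the other inequality, take a path which realises $h(w,[t])$, ending at
$q \in [t]$ say. Extend it by a path with input $t$ from $q$ to a terminal
state, chosen to have as few edges as possible. The $|t|$ edges with non-empty
input cut the extension into $|t|+1$ pieces with empty input. By minimality no
piece visits a state twice, so each has fewer than $N$ edges. We have thus
found a successful path with input $wt$ and output of length at most
$h(w,[t]) + N(|t|+1)$.
\end{proof}

The error term here depends on the length of $t$, but the height depends only
on its type. We exploit this by closing up paths with short words of the
correct types. Let
$$B \ = \ N^2 4^N.$$

\begin{proposition}\label{prop_closing}
Suppose a successful path in $\TransT$ consists of a path labelled $(w,w')$
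followed by a path labelled $(s,s')$. Then
$$\bigl| \, h(w,[s]) - h(w',[s']) \, \bigr| \ \leq \ B.$$
\end{proposition}
\begin{proof}
Define the \textit{signature} of a path from a state $q$ to a terminal state,
with label $(t,t')$, to be the triple $([t],q,[t']) \in I \times Q \times I$.
Among the paths with the same signature as the given path labelled $(s,s')$,
let $\pi$ have as few edges as possible, and let $(t,t')$ be its label.

We claim that the final segments of $\pi$, including $\pi$ itself and the
empty final segment, have distinct signatures. If two had the same signature
then they would start at the same state, so we could replace the longer by the
shorter. By \eqref{eq_type}, this would change neither the type of the input
of $\pi$ nor the type of its output, contradicting minimality. So $\pi$ has
fewer than $N|I|^2$ edges, and hence
$$N(|t|+1) \leq B \qquad \text{and} \qquad N(|t'|+1) \leq B.$$

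The path labelled $(w,w')$ followed by $\pi$ is successful, so
$wt \sim w't'$. Both of these words therefore lie in $D$, and
$\norm{wt} = \norm{w't'}$. Call this common value $m$. By
Proposition~\ref{prop_height}, both $h(w,[t])$ and $h(w',[t'])$ lie between
$m - B$ and $m$. Since $[t] = [s]$ and $[t'] = [s']$, the result follows.
\end{proof}

On the other hand, the height increases at a definite rate along any word
which is not redundant.

\begin{proposition}\label{prop_growth}
If $wds \in L$ then
$$h(wd,[s]) \ \geq \ h(w,[ds]) + \frac{|d|}{N} - 1.$$
\end{proposition}
\begin{proof}
Take a path which realises $h(wd,[s])$, and split it into a path labelled
$(w,y_1)$ followed by one labelled $(d,y_2)$. The state at which these meet
lies in $d \cdot [s] = [ds]$, so $|y_1| \geq h(w,[ds])$. The whole path ends
in $[s]$, and so extends to a successful path with input $wds \in L$. Hence
$|y_2| \geq |d|/N - 1$ by Proposition~\ref{prop_thin}(ii). Adding the two
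inequalities completes the proof.
\end{proof}

\section{From Words to Rees Matrix Semigroups}\label{sec_torees}

In this section we attach coordinates to the letters of a word, so that the
height at each position can be read from the prefix ending there. To see why
this helps, consider the equivalence relation whose classes are the pairs
$\lbrace a^n b, a^{2n} c \rbrace$. The heads of the obvious transducer move
arbitrarily far apart while both are still inside the common prefix $a^n$.
This is possible only because the two copies of $a^n$ are followed by suffixes
of different types. Once types are recorded, the prefix is no longer common.

We keep the notation of Section~\ref{sec_closing}. Let
$M = M^0(X^*;I,I;P)$, where $P$ has $\epsilon$ on the diagonal and $0$
elsewhere, and consider the finite subset
$$Y \ = \ \lbrace (x \cdot j, \, x, \, j) \mid x \in X, \ j \in I \rbrace
\ \subseteq \ M$$
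as a new alphabet. We define the \textit{lift} $\lift{u} \in Y^*$ of a word
$u \in X^*$ recursively, by $\lift{\epsilon} = \epsilon$ and
\begin{equation}\label{eq_lift}
\lift{xs} \ = \ (x \cdot [s], \, x, \, [s]) \ \lift{s}
\qquad \text{for } x \in X, \ s \in X^*.
\end{equation}
Thus the $k$th letter of $\lift{u}$ has the $k$th letter of $u$ as its middle
coordinate, and the type of the remaining suffix of $u$ as its last
coordinate. For non-empty $u$, the lift is the unique word over $Y$ whose
product in $M$ is $([u],u,[\epsilon])$.

Let $\mu : Y^* \to X^*$ be the morphism which takes each letter to its middle
coordinate. Then $\lift{u} \mu = u$, so distinct words have distinct lifts. A
non-empty word over $Y$ is a lift exactly if every two consecutive letters
have non-zero product in $M$ and the final letter has last coordinate
$[\epsilon]$. So the lifts form a regular language, and intersecting it with
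$L \mu^{-1}$ shows that
$$\lift{L} \ = \ \lbrace \lift{u} \mid u \in L \rbrace$$
is effectively regular.

We write $a \wedge b$ for the longest common prefix of words $a$ and $b$. Let
$R \subseteq Y^*$ be a language and $C$ a non-negative integer. We say that a
transducer over $Y$ is \textit{$C$-aligned on $R$} if the following holds:
whenever a successful path has label $(a,b) \in R \times R$, and an initial
segment of it has label $(p,p')$ with $p$ and $p'$ both prefixes of
$a \wedge b$, the lengths of $p$ and $p'$ differ by at most $C$.

\begin{theorem}\label{thm_aligned}
From $\TransT$ one can construct a standard transducer $\TransU$ over $Y$
which accepts the relation
$\lbrace (\lift{u},\lift{v}) \mid u \sim v \rbrace$ and is $N(B+1)$-aligned
on $\lift{L}$.
\end{theorem}
\begin{proof}
We give $\TransU$
\begin{itemize}
\item state set $I \times Q \times I$;
\item initial states $(i,q,j)$, for $i, j \in I$ and $q$ initial in $\TransT$;
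\item terminal states $([\epsilon],q,[\epsilon])$, for $q$ terminal in
$\TransT$.
\end{itemize}
For each edge $e$ of $\TransT$, from $q$ to $q'$ say, and each $i, j \in I$,
we give $\TransU$ one edge \textit{above} $e$ ending at $(i,q',j)$, as
follows:
\begin{itemize}
\item if $e$ has label $(x,\epsilon)$ with $x \in X$, the new edge starts at
$(x \cdot i, q, j)$ and has label $((x \cdot i, x, i), \epsilon)$;
\item if $e$ has label $(\epsilon,x)$ with $x \in X$, the new edge starts at
$(i, q, x \cdot j)$ and has label $(\epsilon, (x \cdot j, x, j))$;
\item if $e$ has label $(\epsilon,\epsilon)$, the new edge starts at $(i,q,j)$
and has label $(\epsilon,\epsilon)$.
\end{itemize}
Every path in $\TransU$ lies above a path in $\TransT$, whose label is
obtained by applying $\mu$ to each component. Conversely, let $\pi$ be a path
in $\TransT$ from $q$ to a terminal state, with label $(s,s')$. Working
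backwards along $\pi$ and using \eqref{eq_type} and \eqref{eq_lift}, we see
that exactly one path above $\pi$ ends at a terminal state, and that this path
starts at $([s],q,[s'])$ and has label $(\lift{s},\lift{s'})$. It follows that
$\TransU$ accepts the stated relation.

Now take a successful path in $\TransU$ labelled $(\lift{u},\lift{v})$ with
$u, v \in L$. Let $(p,p')$ label an initial segment, where $p$ and $p'$ are
prefixes of $\lift{u} \wedge \lift{v}$. We may assume that $|p| \neq |p'|$.
Let $w$ be the image under $\mu$ of the shorter of $p$ and $p'$, and $wd$ the
image of the longer. We must show that $|d| \leq N(B+1)$.

The longer word is a non-empty prefix of both $\lift{u}$ and $\lift{v}$. So we
can write
$$u = wds \qquad \text{and} \qquad v = wds',$$
and the last coordinate of the final letter of this prefix is equal both to
$[s]$ and to $[s']$. Hence $[s] = [s']$, and so $[ds] = [ds']$ by
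\eqref{eq_type}.

Consider the successful path in $\TransT$ below our path. If $|p| < |p'|$, it
consists of a path labelled $(w,wd)$ followed by one labelled $(ds,s')$. If
$|p| > |p'|$, it consists of a path labelled $(wd,w)$ followed by one labelled
$(s,ds')$. In either case, Proposition~\ref{prop_closing} and the equalities
of types give
$$h(wd,[s]) - h(w,[ds]) \ \leq \ B.$$
But $wds \in L$, so by Proposition~\ref{prop_growth} the left-hand side is at
least $|d|/N - 1$. Thus $|d| \leq N(B+1)$, as required.
\end{proof}

\section{From Rees Matrix Semigroups to Cross-sections}\label{sec_tocross}

In this section we select one lifted word from each class, and project the
result back to the free monoid.

Fix a total order on the alphabet $Y$. For $a, b \in Y^*$ we write $b < a$ if
either $b$ is a proper prefix of $a$, or $b$ has the smaller letter in the
first position at which the two words have different letters. This
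\textit{lexicographic order} is a total order on $Y^*$. Its intersection with
a rational relation need not be rational, but alignment removes the
difficulty.

\begin{proposition}\label{prop_select}
Let $\TransU$ be a standard transducer over $Y$ which accepts a relation
$\theta$ and is $C$-aligned on a regular language $R$. Then
$$\theta_> \ = \ \lbrace (a,b) \in \theta \mid a, b \in R \text{ and } b < a \rbrace$$
is rational, and a transducer for it can be computed from $\TransU$, $C$ and
an automaton for $R$.
\end{proposition}
\begin{proof}
The \textit{lag} of a pair of words is the pair obtained by deleting their
longest common prefix from both. If $(p,p')$ has lag $(z,z')$ then, for any
words $r$ and $r'$, the pairs $(pr,p'r')$ and $(zr,z'r')$ have the same lag.
Let $\Lambda$ be the finite set of pairs in which one word is empty and the
other has length at most $C$. For each state $q$ of $\TransU$ and each
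$\lambda = (z,z') \in \Lambda$, we define three relations.
\begin{itemize}
\item Let $E_{q,\lambda}$ consist of the labels, with lag $\lambda$, of those
paths from an initial state to $q$ for which the label of every initial
segment has lag in $\Lambda$. This relation is rational: by the observation
above, the lag can be stored in the state and updated along each edge.
\item Let $F_q$ consist of the labels of paths from $q$ to a terminal state.
This relation is clearly rational.
\item Let $H_\lambda$ consist of the pairs $(r,r')$ such that $z'r' < zr$ and
$|zr \wedge z'r'| \leq C$. Membership of $H_\lambda$ is unaffected by deleting
all letters of $r$ and of $r'$ after the first $C+1$. Hence $H_\lambda$ is a
finite union of sets $K \times K'$ with $K$ and $K'$ regular.
\end{itemize}
By (R1), it will suffice to show that
\begin{equation}\label{eq_select}
\theta_> \ = \ (R \times R) \ \cap \ \bigcup_{q,\lambda}
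E_{q,\lambda} \cdot (F_q \cap H_\lambda).
\end{equation}

A pair in $E_{q,\lambda} \cdot (F_q \cap H_\lambda)$ labels a successful path
through $q$, and has the form $(czr, cz'r')$ with $z'r' < zr$. If it also lies
in $R \times R$, then it lies in $\theta_>$.

Conversely, let $(a,b) \in \theta_>$ and let $m = |a \wedge b|$. Choose a
successful path labelled $(a,b)$. Since each edge contributes at most one
letter, this path has an initial segment $\pi$ whose label $(p,p')$ satisfies
$\max(|p|,|p'|) = m$. The input and output of every initial segment of $\pi$
are prefixes of $a \wedge b$, so by alignment its label has lag in $\Lambda$.
Thus $(p,p') \in E_{q,\lambda}$, where $q$ is the last state of $\pi$ and
$\lambda = (z,z')$ is the lag of $(p,p')$.

Write $(p,p') = (cz,cz')$, so that $|c| = \min(|p|,|p'|) \geq m - C$. The
rest of the path has a label $(r,r') \in F_q$, and we have $a = czr$ and
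$b = cz'r'$. It follows that $z'r' < zr$ and
$|zr \wedge z'r'| = m - |c| \leq C$. Hence $(r,r') \in H_\lambda$, which
proves \eqref{eq_select}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm_main}
Every rational equivalence relation has a regular cross-section. An automaton
for such a cross-section can be computed from any transducer which accepts the
relation.
\end{theorem}
\begin{proof}
Let $\TransT$ be a standard transducer for the relation, and adopt the
notation of Sections~\ref{sec_closing} and~\ref{sec_torees}. By
Theorem~\ref{thm_aligned} and Proposition~\ref{prop_select}, the relation
$$\lbrace (\lift{u},\lift{v}) \mid u, v \in L, \ u \sim v
\text{ and } \lift{v} < \lift{u} \rbrace$$
is rational. Its domain $G$ is therefore regular, and hence so is
$$K \ = \ (\lift{L} \setminus G) \mu.$$
Every step in the construction of $K$ is effective.

A word lies in $K$ exactly if it lies in $L$ and no equivalent word of $L$ has
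a smaller lift. By Proposition~\ref{prop_thin}(iii), each class meets $L$ in a
finite, non-empty set. Distinct words have distinct lifts, so exactly one word
in this set has the least lift. Thus $K$ is a cross-section.
\end{proof}

(The algorithm is given a transducer which is known to accept an equivalence
relation, and does not test this hypothesis. Note also that $K \subseteq L$,
so the representative of a word $u$ has length at most $N(\norm{u}+1)$.)

The \textit{kernel} of a partial function $\phi$ is the relation
$\phi \circ \phi^{-1}$, which relates two words in the domain when they have
the same image.

\begin{corollary}\label{cor_kernel}
The rational equivalence relations are exactly the kernels of rational
functions. Given a transducer for such a relation $\rho$, one can compute a
rational function $\phi \subseteq \rho$ whose kernel is $\rho$.
\end{corollary}
\begin{proof}
Kernels of rational functions are rational by (R1). Conversely, if $K$ is a
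regular cross-section of $\rho$, then $\phi = \rho \cap (X^* \times K)$ is a
rational function which takes each word in the domain of $\rho$ to the
representative of its class.
\end{proof}

Rational relations in general may be inherently ambiguous, are not closed
under complement, and have undecidable equality problem
\cite{Berstel79,Eilenberg74}. Corollary~\ref{cor_kernel} allows us to apply
the standard theory of rational functions, and so to show that equivalence
relations have none of these defects.

\begin{corollary}\label{cor_decide}
Let $\rho \subseteq X^* \times X^*$ be a rational equivalence relation.
\begin{itemize}
\item[(i)] Some unambiguous transducer accepts $\rho$.
\item[(ii)] The complement of $\rho$ in $X^* \times X^*$ is rational.
\item[(iii)] Given transducers for $\rho$ and for any rational relation
$\tau$, one can decide whether $\tau \subseteq \rho$.
\end{itemize}
In particular, inclusion and equality of rational equivalence relations are
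decidable.
\end{corollary}
\begin{proof}
Let $D$ be the domain of $\rho$, and let $\phi$ be as in
Corollary~\ref{cor_kernel}.

For (i), by (R2) there is a standard unambiguous transducer for $\phi$. Run
two copies of it, with their inputs as the two components of the label, and
require them to produce each output letter simultaneously and to agree on it.
Before, between and after these simultaneous moves, require all moves of the
first copy to precede all moves of the second; one extra bit in the state
enforces this. Successful paths of the resulting transducer correspond
bijectively to pairs of successful paths with equal outputs. So it is
unambiguous and accepts $\phi \circ \phi^{-1} = \rho$.

For (ii), the relation $\nu = \lbrace (u,v) \mid u \neq v \rbrace$ is
rational, since a transducer can read a common prefix and then check that the
words differ at the next position. The complement of $\rho$ is the union of
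$\phi \circ \nu \circ \phi^{-1}$ with $(X^* \setminus D) \times X^*$ and
$X^* \times (X^* \setminus D)$.

For (iii), we have $\tau \subseteq \rho$ exactly if the domains of $\tau$ and
$\tau^{-1}$ lie in $D$, and $\phi^{-1} \circ \tau \circ \phi$ is contained in
the identity relation on $X^*$. The first condition concerns only regular
languages. The second holds exactly if the union of
$\phi^{-1} \circ \tau \circ \phi$ with the identity relation is a function,
which is decidable by (R2).
\end{proof}

\section{Rational and Quasi-automatic Semigroups}\label{sec_semigroups}

In this section we apply Theorem~\ref{thm_main} to normal forms in semigroups.
Throughout, $\sigma : X^+ \to S$ is a surjective morphism onto a semigroup
$S$, with $X$ finite.

Following \cite{NPR}, we say that $S$ has \textit{rational word problem} if
the kernel of some such $\sigma$ is a rational relation. Following
\cite{Sakarovitch87}, we say that $S$ is \textit{rational} if, for some such
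$\sigma$, there is a rational function $\phi : X^+ \to X^+$ which has the same
kernel as $\sigma$ and satisfies $u \phi \sigma = u \sigma$ for all $u$. The
first condition says that a transducer can recognise equality, and the second
that a transducer can compute normal forms. Whether they coincide was left
open in \cite{NPR}. Applying Corollary~\ref{cor_kernel} to the kernel of
$\sigma$ gives the answer.

\begin{theorem}\label{thm_rational}
A finitely generated semigroup has rational word problem if and only if it is
rational. The same holds for monoids, with $X^*$ in place of $X^+$.
\end{theorem}

Blanchette, Choffrut and Reutenauer \cite{BCR} introduced a common
generalisation of rational and automatic semigroups. A regular language
$R \subseteq X^+$ with $R \sigma = S$ is a \textit{quasi-automatic structure}
for $S$ if the relation
$$R_x \ = \ \lbrace (u,v) \in R \times R \mid (ux) \sigma = v \sigma \rbrace$$
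is rational for every $x \in X \cup \lbrace \epsilon \rbrace$. The structure
has \textit{uniqueness} if $\sigma$ is injective on $R$.

\begin{theorem}\label{thm_quasi}
Every quasi-automatic structure for a semigroup contains a quasi-automatic
structure with uniqueness.
\end{theorem}
\begin{proof}
Let $R$ be such a structure. Then $R_\epsilon$ is a rational equivalence
relation with domain $R$, and so has a regular cross-section $K$. This maps
bijectively onto $S$, and each relation $K_x = R_x \cap (K \times K)$ is
rational by (R1).
\end{proof}

We finish by returning to the loop problem. Let $\ol{X}$ be a disjoint copy of
$X$, and write $\ol{x_1 \dots x_n} = \ol{x_n} \dots \ol{x_1}$. The
\textit{meeting problem} of $S$ is the language
$$\lbrace u \ol{v} \mid u, v \in X^+ \text{ and } u \sigma = v \sigma \rbrace.$$
It is the intersection of the loop problem with $X^+ \ol{X}^+$
\cite[Corollary~4.2]{KambitesLoop}, and so is context-free whenever the loop
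problem is. Up to a change of notation, it is also the word problem studied by
Brough, Cain and Pfeiffer. They gave an example in which this language is
context-free, but there is not even a context-free set of normal forms
\cite[Section~3]{BCP}. No such example is cancellative.

\begin{corollary}\label{cor_cancellative}
A finitely generated cancellative semigroup with context-free meeting problem,
and in particular one with context-free loop problem, has a quasi-automatic
structure with uniqueness.
\end{corollary}
\begin{proof}
For each $x \in X \cup \lbrace \epsilon \rbrace$, the language
$$W_x \ = \ \lbrace u \ol{v} \mid u, v \in X^+ \text{ and }
(ux) \sigma = v \sigma \rbrace$$
is the image of the meeting problem under a rational relation, and so is
context-free by (R3). Choose a grammar for each $W_x$ in Chomsky normal form.
After replacing each non-terminal by three copies and discarding the useless
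ones, we may assume that every non-terminal occurs in a derivation of a word
of $W_x$, and derives words in only one of $X^+$, $\ol{X}^+$ and
$X^+ \ol{X}^+$. Call it \textit{positive}, \textit{negative} or \textit{mixed}
accordingly.

If a positive non-terminal derives $w_1$ and $w_2$, then substituting each of
them into the same derivation gives $(a w_1 b) \sigma = (a w_2 b) \sigma$ for
some $a, b \in X^*$. By cancellativity, $w_1 \sigma = w_2 \sigma$. The same
conclusion holds if a negative non-terminal derives $\ol{w_1}$ and $\ol{w_2}$.

Choose $k \geq 1$ such that every non-terminal of every one of our grammars
derives a word of length at most $k$. Let $R$ be the set of words in $X^+$ in
which each non-empty factor of length at most $2k$ is a shortest
representative of its image in $S$. Then $R$ is regular, and it contains all
shortest representatives, so $R \sigma = S$.

Consider a derivation tree for a word $u \ol{v} \in W_x$ with $u, v \in R$. We
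claim that each positive or negative non-terminal in the tree yields a word of
length at most $k$. If not, choose a lowest one which yields a longer word.
Its two children yield words of length at most $k$, so it yields $w$ or
$\ol{w}$ for some factor $w$ of $u$ or $v$ with $k < |w| \leq 2k$. But the
same non-terminal also derives a word of length at most $k$, so $w$ is not a
shortest representative. This contradicts the definition of $R$.

Now build a transducer whose states are the mixed non-terminals of the grammar
for $W_x$ together with a new terminal state $Z$, and whose initial state is
the start symbol. For each production $V \to V_1 V_2$ with $V$ mixed, exactly
one of the following cases occurs, and we add edges as indicated for all words
$w, w' \in X^+$ of length at most $k$:
\begin{itemize}
\item $V_1$ is positive and $V_2$ is mixed: an edge from $V$ to $V_2$ labelled
$(w,\epsilon)$, whenever $V_1$ derives $w$;
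\item $V_1$ is mixed and $V_2$ is negative: an edge from $V$ to $V_1$ labelled
$(\epsilon,w')$, whenever $V_2$ derives $\ol{w'}$;
\item $V_1$ is positive and $V_2$ is negative: an edge from $V$ to $Z$
labelled $(w,w')$, whenever $V_1$ derives $w$ and $V_2$ derives $\ol{w'}$.
\end{itemize}
A successful path labelled $(u,v)$ gives a derivation of $u \ol{v}$.
Conversely, if $u \ol{v} \in W_x$ with $u, v \in R$, then by the claim the
mixed non-terminals of a derivation tree trace out a successful path labelled
$(u,v)$. Hence $R_x$ is the intersection of a rational relation with
$R \times R$. Thus $R$ is a quasi-automatic structure, and
Theorem~\ref{thm_quasi} completes the proof.
\end{proof}

\end{document}
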